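\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ic}{I_{\mathrm{cr}}}
\newcommand{\ac}{a_{\mathrm{cr}}}
\newcommand{\Xc}{X_{\mathrm{cr}}}
\newcommand{\tin}{\tau_{\mathrm{in}}}
\newcommand{\tout}{\tau_{\mathrm{out}}}
\newtheorem{result}{Result}

\begin{document}

\title{Resonance capture of a strongly nonlinear oscillator by a structure with many closely spaced modes and non-classical damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strongly nonlinear attachment can lock to the modes of a linear structure and draw energy from them. We analyze this 1:1 transient resonance capture for a cubic oscillator coupled to any number of closely spaced modes with an arbitrary viscous damping matrix, with coupling and damping of small order $\eps$. We first prove that the impulse energy which the structure must receive to bring the attachment from rest to resonance is of exact order $\eps^{-2}$. We then treat an attachment that decays into resonance from above. The existence of phase-locked equilibria, recently proposed as a sufficient condition for capture, is not sufficient. We prove that the probability of capture is $\sqrt\eps$ times an explicit coefficient, whose positivity is the necessary and sufficient condition, and we determine the captured motion, its energy decay and its duration. If the attachment is coupled to a single classical mode, heavy damping of that mode suppresses capture. In every other case the energy exchanges between modes make capture possible however heavily the structure is damped.
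\end{abstract}

\section{Introduction}

Structures assembled from nearly identical components, such as bladed disks, have clusters of closely spaced modes \citep{ewins}. Unless the damping is classical \citep{caughey}, these modes exchange energy, and for two linear oscillators the onset of beats is known in closed form \citep{pinto}. A strongly nonlinear attachment adds a second mechanism of exchange. Its frequency drifts with its energy and can lock to the structure for a finite time, in a 1:1 \emph{transient resonance capture} (TRC). For one linear oscillator, \citet{vg} reduced the locked motion to a pendulum with constant torque. Structures with several modes have been studied through successive captures with individual modes \citep{vmgb} and through approximate order reduction \citep{km}. Locking probabilities and durations have been measured in a two-mode micromechanical resonator \citep{wang}.

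The closest earlier work is that of \citet{hubay}, on a system with two degrees of freedom (2 DoF). They propose as necessary and sufficient conditions for TRC that the attachment reaches the resonant action and that the pendulum has equilibria. They also derive an energy decay law at the equilibrium. The impulse on the linear mass needed to reach resonance is found there only numerically, and the extension to more DoF is left open.

The aim of this study is to settle these questions for a cluster of $N$ modes with arbitrary damping, in the limit of weak coupling and damping. Result~\ref{r:imp} gives the exact order of the impulse threshold. Result~\ref{r:cap} gives the condition for capture, its probability and the captured motion. Result~\ref{r:beat} shows that interactions within the cluster remove an obstruction to capture that is present for a single mode.

Several ideas come from earlier work. That capture in two-frequency systems is a rare event, with probability given by the flux of phase volume through a separatrix, is due to \citet{n75,n05}; see also \citet{nv}. Our probability formula has that general form. What we add is its closed-form evaluation for a damped modal cluster, its consequences, and a direct proof that needs no transversality or non-degeneracy assumptions. The proof uses a phase-volume argument in the manner of \citet{anosov}. Invariant tori were used to confine the undamped forced cubic oscillator by \citet{morris}; here we turn such a torus into a barrier for the damped, coupled system.

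\section{Mechanical model}

A unit mass with displacement $x$, grounded by a cubic spring, is weakly coupled to $N$ linear oscillators with displacements $y\in\mathbb R^N$ and frequencies close to unity:
\begin{equation}
\begin{aligned}
&\ddot x+\eps\lambda_1\dot x+\alpha x^3+\eps(\beta_0x-b^Ty)=0,\\
&\ddot y+\eps D\dot y+y+\eps(Ky-bx)=0 .
\end{aligned}\label{eom}
\end{equation}
Here $\lambda_1,\alpha>0$, $\beta_0$ is real, and $b\in\mathbb R^N$ is non-zero. The matrices $D$ and $K$ are real and symmetric, and $D$ is positive semidefinite. They need not commute. The system of \citet{hubay} is the case $N=1$, $D=\lambda_2$, $K=b=\beta_0=\beta$. Impulsive excitation means
\begin{equation}
x(0)=0,\quad y(0)=0,\quad \dot x(0)=v_1,\quad \dot y(0)=v .\label{imp}
\end{equation}
Multiplying all displacements by $\sqrt\alpha$, we set $\alpha=1$. The slow time is $\tau=\eps t$, and $C$ denotes constants independent of $\eps$.

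Two exact properties will be used. The total energy does not increase, since its rate is $-\eps(\lambda_1\dot x^2+\dot y^TD\dot y)$. The flow multiplies phase volume by
\begin{equation}
e^{-\Lambda\tau},\qquad \Lambda=\lambda_1+\operatorname{tr}D .\label{liou}
\end{equation}

\section{Analysis of modal interactions in the linear structure}\label{s:lin}

Introduce the complex amplitudes $z=(y-i\dot y)e^{-it}$, so that $y=\mathrm{Re}(ze^{it})$. They satisfy exactly
\begin{equation}
\dot z=\eps\big(-Az+e^{-2it}\bar A\bar z-i\,b\,x\,e^{-it}\big),\qquad A=\tfrac12(D-iK).\label{zeq}
\end{equation}
Without the attachment, averaging gives the free decay $z=e^{-A\tau}z(0)$. The attachment feels the structure only through the force amplitude $f=b^Tz$. In free decay, $|f|^2$ decreases at the \emph{effective rate}
\begin{equation}
\lambda_e(z)=-\frac{d}{d\tau}\ln|f|^2=2\,\mathrm{Re}\,\frac{b^TAz}{b^Tz}.\label{lame}
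\end{equation}

There are two cases. The coupling is \emph{single-mode} if $b$ is a common eigenvector of $D$ and $K$, that is, a classical normal mode. Then $Db=\lambda_2b$ for some $\lambda_2\ge0$, and $\lambda_e\equiv\lambda_2$. Otherwise the coupling is \emph{multi-mode}. Then $Db$ or $Kb$ is not parallel to $b$, so there is a real vector $v$ with
\begin{equation}
b^Tv=0,\qquad b^TAv\neq0 .\label{remote}
\end{equation}
After such an impulse $f$ grows linearly from zero. Hence $\lambda_e\sim-2/\tau$ is negative for small $\tau>0$, whatever the damping.

As an example, take the non-classically damped pair
$D=\mathrm{diag}(d_1,d_2)$, $K=\beta\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ with $\beta>0$.
Connect the attachment to the first mass and strike the second. Put $d_s=(d_1+d_2)/2$, $d_a=(d_1-d_2)/2$ and $\nu^2=d_a^2-\beta^2$. The square of the traceless part of $2A$ is $\nu^2$ times the identity. Therefore $|f|\propto e^{-d_s\tau/2}|\sinh(\nu\tau/2)/\nu|$, and
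\begin{equation}
\lambda_e=d_s-\nu\coth(\nu\tau/2).\label{example}
\end{equation}
For $\beta<|d_a|$ this is monotonic in $\tau$. For $\beta>|d_a|$, the beating regime of \citet{pinto}, it sweeps through all real values once per beat.

\section{Analysis of modal interactions in the nonlinear system}

Let $(I,\theta)$ be the action--angle variables of $\ddot x+x^3=0$:
\begin{equation}
x=\ac\,\omega\,\mathrm{cn}(\ac\theta,\tfrac12),\qquad \omega=(I/\Ic)^{1/3},\qquad \Ic=\ac^4/3\approx0.6470 .
\end{equation}
Here $\ac\approx1.1803$ is $2/\pi$ times the complete elliptic integral of the first kind with parameter $1/2$. The energy of the oscillator is $\frac34I\omega$. The function $x$ has only odd harmonics in $\theta$. The first is $X\cos\theta$, with $X=\Xc\,\omega$ and $\Xc=2\sqrt2/\cosh(\pi/2)\approx1.1272$. The first of Eqs.~\eqref{eom} becomes
\begin{equation}
\dot I=\eps x_\theta\,(b^Ty-\lambda_1\dot x-\beta_0x),\qquad
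\dot\theta=\omega-\eps x_I\,(b^Ty-\lambda_1\dot x-\beta_0x).\label{aa}
\end{equation}

\subsection{Impulse needed to reach the 1:1 resonance}

We first ask when an impulse on the structure brings the attachment from rest to $I=\Ic$. Take $v_1=0$ and $v=v_0e$, with $e$ a fixed unit vector, and define the peak force of the free decay,
\begin{equation}
F=\eps v_0\mu,\qquad \mu=\sup_{\tau\ge0}\big|b^Te^{-A\tau}e\big| .
\end{equation}
We assume $\mu>0$, which excludes only impulses that the attachment never feels at leading order.

\begin{result}\label{r:imp}
There is $F_0>0$, independent of $\eps$, such that the following holds for all sufficiently small $\eps$. If $F\le F_0$, then $I(t)<\Ic$ for all $t\ge0$. If $F\ge0.6$, then $I(t)$ reaches $\Ic$.
\end{result}

\emph{Large impulses.} Let $F\ge0.6$ and suppose that $I<\Ic$ for all $t$. Then $|x|\le\ac$ and $\dot x$ is bounded. Fix $\tau_0$ with $|b^Te^{-A\tau_0}e|>0.995\mu$. Equation~\eqref{zeq} is linear in $z$ with forcing $O(\eps)$, so averaging gives
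$z=-iv_0e^{-A\tau}e+O(\eps v_0+1)$ for $\tau\le\tau_0+1$. During $n$ periods starting at $t=\tau_0/\eps$ we thus have
\[
\ddot x+x^3=F'\cos(t+\chi)+O(n\eps F),\qquad F'\ge0.995F,
\]
with $\chi$ constant. Multiply by $\cos(t+\chi)$ and integrate twice by parts over these periods. Since $|x^3-x|\le\ac^3-\ac$ for $|x|\le\ac$,
\[
\pi nF'\le C+4n(\ac^3-\ac)+O(n^2\eps F).
\]
But $4(\ac^3-\ac)/\pi<0.592$, whereas $F'\ge0.597$. Taking $n$ large and then $\eps$ small gives a contradiction.

\emph{Small impulses.} Put $w=\eps f$, so that $\eps b^Ty=\mathrm{Re}(we^{it})$. The energy inequality gives $|z|\le C(v_0+1)$ for all $t$. By Eq.~\eqref{zeq}, as long as $I\le\Ic$,
\begin{equation}
|w|\le C(F+\eps),\qquad |\dot w|\le C\eps(F+\eps).\label{wbound}
\end{equation}
We use Kolmogorov's theorem in the following form \citep{chierchia}. An invariant torus of a real-analytic integrable Hamiltonian, with Diophantine frequencies and non-singular Hessian, persists under a real-analytic perturbation with small parameter $\varrho$, and it depends analytically on $\varrho$.

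Choose $I_*<\Ic$ with $\omega(I_*)=(\sqrt5-1)/2$. Let $\mathcal K=\frac34I\omega+P-\varrho x\cos t$, with $P$ conjugate to $t$. We apply the theorem to $\mathcal K+\mathcal K^2$ at $I=I_*$, $\mathcal K=0$, where the Hessian determinant is $2\omega'(I_*)\ne0$. The resulting torus lies in a level set of $\mathcal K$, so it is invariant for $\mathcal K$ too. Thus $\ddot x+x^3=\varrho\cos t$ has an analytic invariant surface $I=\gamma(\theta,t,\varrho)$ with $\gamma(\theta,t,0)=I_*$.

Set $\Gamma(\theta,t,w)=\gamma(\theta,t+\arg w,|w|)$. This function is Lipschitz in $w$, and $\Gamma-I_*$ and $\Gamma_\theta$ are $O(|w|)$. The mean over $\theta$ of $x_\theta(\lambda_1\dot x+\beta_0x)$ is $\lambda_1I$. Hence there is a periodic function $k(\theta)$ with
\[
\omega(I_*)\,k'(\theta)=x_\theta(\lambda_1\dot x+\beta_0x)\big|_{I=I_*}-\lambda_1I_* .
\]
Along a solution of Eq.~\eqref{eom}, consider
\begin{equation}
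G=I-\Gamma(\theta,t,w(t))+\eps k(\theta).
\end{equation}
If $w$ is frozen and the terms $\eps(\lambda_1\dot x+\beta_0x)$ are dropped, the rate of change of $I-\Gamma$ vanishes at $I=\Gamma$, and its derivative with respect to $I$ is $O(|w|)$. Where $|G|\le\eps$, this part therefore contributes $O(\eps|w|)$. Restoring the other terms and using Eq.~\eqref{wbound}, we find at almost every time with $|G|\le\eps$
\[
\dot G=-\eps x_\theta(\lambda_1\dot x+\beta_0x)+\eps k'\dot\theta+O(\eps|w|+|\dot w|)
=\eps\big(-\lambda_1I_*+O(F+\eps)\big).
\]
This is negative when $F$ and $\eps$ are small. Since $G<0$ for $I\le I_*/2$, and $I(0)=0$, the function $G$ never reaches zero. So $I\le I_*+C(F+\eps)<\Ic$ for all $t$, and Result~\ref{r:imp} is proved.

\medskip
For the 2 DoF system with impulse energy $E_0$, restoring $\alpha$ gives $F=\eps\beta\sqrt{2\alpha E_0}$. The threshold energy therefore satisfies
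\begin{equation}
\frac{F_0^2}{2\alpha\eps^2\beta^2}\le E_{\mathrm{thr}}\le\frac{0.18}{\alpha\eps^2\beta^2}.
\end{equation}
The simulations reported by \citet{hubay} fit this scaling: resonance is not reached at $F=0.16$ and is reached at $F\approx0.28$. At fixed energy and small $\eps$, however, an attachment at rest cannot be brought to resonance. We therefore turn to an attachment that starts above $\Ic$.

\subsection{Modal interactions and energy exchanges in resonance}\label{s:inner}

From now on the energy is bounded independently of $\eps$. Equations~\eqref{zeq} and \eqref{aa} contain the harmonics $e^{i(j\theta+lt)}$ with $l=0$ and $j$ even, with $l=\pm1$ and $j$ odd, and with $l=\pm2$ and $j=0$. For $I\ge\Ic/8$, all their frequencies other than $0$ and $\pm(\omega-1)$ are at least $1/2$ in modulus. One averaging transformation, $O(\eps)$-close to the identity in $C^1$, removes the corresponding terms. We keep the same names for the variables and put $\psi=\theta-t$, $\phi=\psi-\arg f$. Then
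\begin{equation}
\begin{aligned}
\dot I&=\eps\big(-\lambda_1I-\tfrac12X|f|\sin\phi\big)+O(\eps^2),\\
\dot\psi&=\omega-1+\eps\big(\beta_0\langle xx_I\rangle-\tfrac12X'|f|\cos\phi\big)+O(\eps^2),\\
\dot z&=\eps\big(-Az-\tfrac i2Xe^{i\psi}b\big)+O(\eps^2).
\end{aligned}\label{nf}
\end{equation}
To magnify the resonance, define
\begin{equation}
\delta=\sqrt{\frac{\eps\lambda_1}{3}},\quad s=\delta t,\quad I=\Ic(1+3\delta p),\quad
r=\frac{\Xc|f|}{2\lambda_1\Ic},\quad g=\frac{|b|^2\Xc^2}{4\lambda_1\Ic}.
\end{equation}
For bounded $p$, and with a constant $k_1$,
\begin{equation}
\begin{aligned}
\psi_s&=p+\delta(k_1-p^2-r\cos\phi)+O(\delta^2),\\
p_s&=-1-r\sin\phi-\delta p\,(3+r\sin\phi)+O(\delta^2),\\
z_\tau&=-Az-\tfrac i2\Xc e^{i\psi}b+O(\delta),
\end{aligned}\label{zone}
\end{equation}
where $d\tau/ds=3\delta/\lambda_1$. These equations are smooth also at $f=0$. For $f\ne0$ the last one gives, up to $O(\delta)$,
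\begin{equation}
r_\tau=-\tfrac12\lambda_er+g\sin\phi,\qquad (\arg f)_\tau=-\mathrm{Im}\frac{b^TAz}{f}-\frac gr\cos\phi .\label{rchi}
\end{equation}

At $\delta=0$ we obtain the \emph{frozen pendulum}, with Hamiltonian $H=p^2/2+\phi-r\cos\phi$. It has equilibria when $r\ge1$. For $N=1$ and $B=|z|^2/2$ this reads $B\ge(0.8117\lambda_1/\beta)^2$, the condition of \citet{hubay}. For $r>1$ a separatrix loop encloses the librating orbits. Measuring the angle $u$ from the saddle, the area of the loop is
\begin{equation}
S(r)=2\sqrt2\int_0^{2\pi}W_+^{1/2}\,du,\qquad W=c\,(1-\cos u)-(u-\sin u),\quad c=\sqrt{r^2-1},\label{S}
\end{equation}
where the subscript $+$ denotes the positive part.

Consider a librating orbit with period $T$ and enclosed area $J$. The mean of $p_s$ over the orbit vanishes, so $\langle\sin\phi\rangle=-1/r$. Write $m(r,J)=\langle\cos\phi\rangle$. Let $U$ be the first-order perturbation of the vector field in the $(\phi,p)$ plane, per unit $\tau$. By Eqs.~\eqref{zone} and \eqref{rchi}, $\operatorname{div}U=-\lambda_1-(g/r)\sin\phi$. Since $\partial J/\partial H=T$ and $\partial J/\partial r=Tm$, the mean rate of change of $J$ is
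\begin{equation}
\begin{aligned}
\langle J_\tau\rangle&=\iint\operatorname{div}U\,d\phi\,dp-\oint(\cos\phi-m)\,r_\tau\,ds\\
&=-\lambda_1J-\frac gr\iint\sin\phi\,d\phi\,dp-g\oint\cos\phi\,\Big(\sin\phi+\frac1r\Big)ds .
\end{aligned}
\end{equation}
The last two terms cancel, because
\[
\iint\sin\phi\,d\phi\,dp=\oint p\sin\phi\,d\phi=\oint\cos\phi\,dp=-\oint\cos\phi\,(1+r\sin\phi)\,ds .
\]
Averaging over the libration therefore gives the \emph{inner system}
\begin{equation}
J_\tau=-\lambda_1J,\qquad
z_\tau=-Az-\frac{\Xc}{2}\,\frac{f}{|f|}\Big(\frac1r+i\,m(r,J)\Big)b .\label{inner}
\end{equation}
The libration area decays at the damping rate of the attachment, whatever the structure. The energy $B=|z|^2/2$ of the structure and the force amplitude obey
\begin{equation}
B_\tau=-\tfrac12\bar z^TDz-\lambda_1\Ic,\qquad r_\tau=-\tfrac12\lambda_er-\frac gr .\label{energy}
\end{equation}
Thus the attachment draws the constant power $\lambda_1\Ic$ from the cluster, for every libration amplitude.

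The distance to the separatrix is measured by the gap $\Delta=S(r)-J$. From Eqs.~\eqref{inner} and \eqref{energy},
\begin{equation}
\Delta_\tau=\Theta(z)-\lambda_1\Delta,\qquad
\boxed{\;\Theta(z)=\lambda_1S(r)-S'(r)\Big(\frac{\lambda_e(z)\,r}{2}+\frac gr\Big)\;}\label{Theta}
\end{equation}
and we put $\Theta=0$ for $r\le1$. If $\Theta(z_*)>0$, exactly one solution of the inner system leaves the separatrix at $z=z_*$ (Appendix~A.1). We call it the \emph{arc} from $z_*$, and we follow it until $\Delta$ vanishes again. Its duration $\Sigma(z_*)$ is the first positive root of
\begin{equation}
S\big(r(\Sigma)\big)=e^{-\lambda_1\Sigma}\,S\big(r(0)\big).\label{escape}
\end{equation}
By Eq.~\eqref{energy}, $\Sigma\le|z_*|^2/(2\lambda_1\Ic)$. Since $S\ge J>0$ along the arc, it ends while $r>1$, before the equilibria disappear. We set $\Sigma=0$ where $\Theta\le0$.

\subsection{Necessary and sufficient condition for 1:1 transient resonance capture}

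For an initial state with $I(0)>\Ic$, the free decay reaches resonance at
\begin{equation}
\tau_*=\frac1{\lambda_1}\ln\frac{I(0)}{\Ic},\qquad z_*=e^{-A\tau_*}z(0).\label{arrive}
\end{equation}
Define the \emph{residence time} $\sigma_\eps$ of the exact solution as the slow time between its first passages through $I=\Ic+\eps^{1/4}$ and $I=\Ic-\eps^{1/4}$. Without coupling, $\sigma_\eps=O(\eps^{1/4})$. Capture means that $\sigma_\eps$ stays bounded away from zero.

\begin{result}\label{r:cap}
Let the initial state of system~\eqref{eom} be random, with a continuous density that is independent of $\eps$ and has compact support in $\{I>\Ic\}$.
\begin{enumerate}
\item[(a)] For every $\sigma>0$ outside an at most countable set,
\begin{equation}
\lim_{\eps\to0}\frac{\mathbb P(\sigma_\eps>\sigma)}{\sqrt\eps}
=\frac1{2\pi}\sqrt{\frac3{\lambda_1}}\;\mathbb E\Big[\Theta_+(z_*)\,\mathbf 1\{\Sigma(z_*)>\sigma\}\Big].\label{prob}
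\end{equation}
\item[(b)] Fix $\sigma,\eta>0$. Apart from an event of probability $o(\sqrt\eps)$, every solution with $\sigma_\eps>\sigma$ has $\Theta(z_*)>0$ and $|\sigma_\eps-\Sigma(z_*)|<\eta$. Moreover, for $\eta\le\tau-\tau_*\le\Sigma(z_*)-\eta$ it has $I=\Ic+O(\sqrt\eps)$, and $(J,z)$ lies within $\eta$ of the arc from $z_*$.
\item[(c)] On any compact set of initial states with $I(0)>\Ic$ and $r(z_*)<1$, every solution has $\sigma_\eps=O(\eps^{1/4})$.
\end{enumerate}
\end{result}

The proof is given in the Appendix. Letting $\sigma\to0$ and concentrating the density near one state, for instance an impulsive state~\eqref{imp}, we obtain the capture probability
\begin{equation}
P=\frac1{2\pi}\sqrt{\frac{3\eps}{\lambda_1}}\;\Theta_+(z_*).
\end{equation}
Hence $\Theta(z_*)>0$ is \emph{necessary and sufficient} for capture at the order $\sqrt\eps$. Even then, most solutions pass through the resonance. Part (c) covers an impulse on the attachment alone, for which $z_*=0$. Such an impulse never produces capture for small $\eps$, and the passage transfers only $O(\eps)$ energy (Appendix~A.2).

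To see when $\Theta>0$, we need two properties of $S$:
\begin{equation}
\frac{rS'}{S}\ge\frac{r^2}{2(r^2-1)},\qquad\quad S\sim16\sqrt r,\quad S'\sim\frac8{\sqrt r}\quad(r\to\infty).\label{Sprop}
\end{equation}
The first holds because $W/c$, and hence $S/\sqrt c$, increases with $c$. For the second, write
\[
\sqrt c\,\frac{dS}{dc}=\sqrt2\int_{W>0}(1-\cos u)\,(W/c)^{-1/2}\,du .
\]
On $(0,2\pi-\eta]$ the integrand tends uniformly to $\sqrt{1-\cos u}$. For $u\ge3\pi/2$ we have $-W_u\ge c\sqrt{1-\cos u}$, so taking $W$ as the integration variable bounds the remaining part by $C\eta$. The limit is therefore $8$, which gives both asymptotic formulas.

The rate $\lambda_e$ does not change when $z$ is scaled. So, as $z$ tends to infinity along a ray with $f\ne0$,
\begin{equation}
\Theta=4\sqrt r\,\big(4\lambda_1-\lambda_e+o(1)\big).\label{high}
\end{equation}

\begin{result}\label{r:beat}
For multi-mode coupling there are impulses $(v_1,v)$ with $\Theta(z_*)>0$, whatever the values of $\lambda_1$ and $D$. For single-mode coupling such impulses exist if and only if $\lambda_2<4\lambda_1$. If $\lambda_2\ge4\lambda_1$, then $\Theta<0$ at every state with $r>1$.
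\end{result}

In the multi-mode case, take $v$ as in Eq.~\eqref{remote}, and choose $v_1$ so that $\tau_*$ is small and positive. Then $\lambda_e(z_*)<0$, and Eq.~\eqref{high} gives $\Theta>0$ once $v$ is scaled up. In the single-mode case $\lambda_e=\lambda_2$, and Eq.~\eqref{high} gives $\Theta>0$ for large $v$ along $b$ when $\lambda_2<4\lambda_1$. Conversely, by the inequality in Eq.~\eqref{Sprop}, $\Theta\ge0$ with $r>1$ requires
\begin{equation}
(4\lambda_1-\lambda_2)\,r^2\ge4\lambda_1+2g,\label{nec}
\end{equation}
which is impossible when $\lambda_2\ge4\lambda_1$. This proves Result~\ref{r:beat}.

For the pair of Section~\ref{s:lin}, Eqs.~\eqref{example} and \eqref{high} show that strong impulses allow capture at the arrival times for which
\begin{equation}
\nu\coth(\nu\tau_*/2)>d_s-4\lambda_1,
\end{equation}
and exclude it when the inequality is reversed. Below the linear bifurcation $\beta=|d_a|$ these times form a single window. Above it there is one window in every beat, for any damping.

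For the 2 DoF system, Eq.~\eqref{nec} is strictly stronger than the existence of equilibria, $r\ge1$. Equation~\eqref{energy} integrates to
\[
B=\Big(B_*+\frac{\lambda_1\Ic}{\lambda_2}\Big)e^{-\lambda_2(\tau-\tau_*)}-\frac{\lambda_1\Ic}{\lambda_2},\qquad B_*=\tfrac12|z_*|^2\quad(\lambda_2>0).
\]
This is the law that \citet{hubay} derived at the equilibrium. Result~\ref{r:cap} shows that it governs the librating solutions that are actually captured, and Eq.~\eqref{escape} gives the time at which it ceases to hold.

\section{Concluding remarks}

We analyzed the 1:1 resonance of a cubic attachment with a cluster of closely spaced, arbitrarily damped modes. From rest, the attachment reaches resonance only for impulse energies of order at least $\eps^{-2}$, and this order is attained. From above, it is captured with probability of order $\sqrt\eps$ exactly when $\Theta>0$. The cluster enters this condition through the force amplitude at the attachment and its instantaneous decay rate. Interactions between modes can make that rate negative, so they allow capture at damping levels that exclude it for a single mode.

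The results are asymptotic, and no numerical simulations were performed. The constant $F_0$ is not explicit. Result~\ref{r:imp} concerns reaching the resonance, and it does not describe the later motion at energies of order $\eps^{-2}$. The probability formula requires some uncertainty, however small, in all components of the initial state. Finding the sharp value of the impulse threshold and treating frictional damping remain open.

\section*{Appendix: proof of Result~\ref{r:cap}}

\subsection*{A.1 Regularity of the inner system}

Scaling $u$ by $c$ in Eq.~\eqref{S} shows that $S$ is $c^{5/2}$ times an analytic function of $c^2$ near $r=1$. Hence $\Theta$ is H\"older continuous with exponent $1/4$ on bounded sets.

Let $r$ lie in a compact subset of $(1,\infty)$, and let $h>0$ be the depth of an orbit below the separatrix energy. Near the saddle write $W=q^2/2$, and expand the integrands of $T$ and $Tm$ in powers of $q$. This gives the classical expansions
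\[
T=a_0\ln(1/h)+b_0,\qquad Tm=a_1\ln(1/h)+b_1,
\]
with coefficients analytic in $(h,r)$ at $h=0$, and $a_0>0$. So $m$ is continuous up to $h=0$, with $\partial m/\partial r=O(1)$ and $\partial m/\partial h=O(1/h)$. Since $\Delta=\int_0^hT\,dh$, we have $\partial h/\partial r=O(h)$ at fixed $\Delta$. Therefore $m$ is uniformly Lipschitz in $r$ at fixed $\Delta$.

Near a point of the separatrix where $\Theta\ne0$, take $\Delta$ as the independent variable. Picard's theorem then gives existence, uniqueness and continuous dependence up to $\Delta=0$; compare \citet[Lemmas 2.2 and 2.3]{n17}. In particular, an arc with $\Theta\neq0$ at both ends, and its duration, depend continuously on $z_*$.

The inner system has divergence $-\Lambda$ in $(J,z)$. Indeed, the last term of Eq.~\eqref{inner} is directed along $b$. In the $f$ plane it is the sum of a radial field proportional to $1/|f|$ and a rotation at a rate depending on $|f|$ and $J$, and both are divergence-free.

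\subsection*{A.2 Motion away from the resonance}

Fix a bounded set $\mathcal B$ of initial states and an interval $0\le\tau\le\tau_m$. On the corresponding solutions, $|z|\le R$ for some $R$. For $I\ge\Ic/8$ and $|p|\ge1$, set
\[
\hat I=I-\frac{\eps X|f|\cos\phi}{2(\omega-1)},\qquad \hat z=z+\frac{\eps Xe^{i\psi}}{2(\omega-1)}\,b,
\]
and define $\hat p$ from $\hat I$ as $p$ was defined from $I$. Here $|\omega-1|$ is comparable to $\delta|p|$, and $|p|\le C/\delta$. So the corrections are $O(\delta/|p|)$, and Eq.~\eqref{nf} gives
\[
\hat I_\tau=-\lambda_1\hat I+O(p^{-2}),\qquad \hat z_\tau=-A\hat z+O(p^{-2}).
\]
Choose $M$ larger than the height of all loops with $|z|\le R$, and so large that $|\hat p-p|\le1$ and $\hat I_\tau\le-\lambda_1\Ic/16$ when $|p|\ge M$. On any interval with $|p|\ge M$ we then have $\int p^{-2}d\tau\le C\delta\int\hat p^{-2}|d\hat p|\le C\delta$. On such an interval $(I,z)$ follows the free decay with error $O(\delta)$, and $p$ cannot increase by $3$.

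Let $\tin$ and $\tout$ be the first times with $p\le M$ and $p\le-M-3$, respectively. Between them the solution stays in the box
\[
\mathcal Q=\{(\psi,p,z):\ |p|\le M+3,\ |z|\le R\},
\]
and after $\tout$ it never returns to $p\ge-M$. For solutions starting above the box,
\begin{equation}
\tin=\tau_*+O(\delta),\qquad z(\tin)=z_*+O(\delta).\label{entry}
\end{equation}
If $I(0)-\Ic$ is bounded below by a positive constant, then also $\sigma_\eps=\tout-\tin+O(\eps^{1/4})$.

If $r(z_*)<1$, then $p_s\le-1+r+O(\delta)$ is bounded away from zero, and the box is crossed in slow time $O(\delta)$. This proves (c). If $z(0)=0$, it also shows that $z=O(\delta)$ until $I$ falls to $\Ic/8$.

\subsection*{A.3 Limits of solutions that stay in resonance}

Split $\mathcal Q$ into three sets. The open set $\mathcal C$ consists of the points inside a loop. The open set $\mathcal T$ consists of the points whose frozen orbit is unbounded in both time directions. The remainder $\mathcal Z$ is compact. It has zero volume, because for each $z$ it lies on the level curves of $H$ through the equilibria. Setting $\Delta=0$ outside $\mathcal C$ makes $\Delta$ continuous on $\mathcal Q$.

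Frozen orbits through a compact subset of $\mathcal T$ leave the box in bounded time $s$, through the bottom forward in time and through the top backward in time. By continuous dependence, a solution that visits such a subset has $\tout-\tin=O(\delta)$.

For $\kappa=2^{-j}$, let $\mathcal L_\kappa$ be the union of $\{0<\Delta<\kappa\}$ and an open neighborhood of $\mathcal Z$ of volume at most $\kappa$. Its volume in $(\psi,p,z)$ is at most $C\kappa$, so its phase volume is at most $C\delta\kappa$. By Eq.~\eqref{liou}, the slow time spent in $\mathcal L_\kappa$ before $\tau_m$, integrated over $\mathcal B$, is at most $C\delta\kappa$.

Fix a small $\kappa_0$. Call a solution \emph{exceptional} if it spends a slow time longer than $\kappa^{9/10}$ in $\mathcal L_\kappa$ for some $\kappa=2^{-j}\le\kappa_0$. By Markov's inequality and summation over $j$,
\begin{equation}
\text{volume of exceptional initial states}\le C\delta\,\kappa_0^{1/10}.\label{exc}
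\end{equation}

\textbf{Lemma.} \emph{Let $\eps\to0$ along a sequence of non-exceptional solutions for which the intervals $[\tin,\min(\tout,\tau_m)]$ converge to an interval of positive length. Along a subsequence, $(z,\Delta)$ converges uniformly to a solution of the inner system. This limit has $\Delta>0$ in the interior of the interval, and $\Theta\ne0$ at each endpoint where $\Delta=0$.}

\medskip
\emph{Proof.} On the compact set $\{\Delta\ge\kappa\}$ the frozen flow $\Phi_s$ is periodic with smooth period. A smooth function $\varphi$ with zero mean over each orbit is the derivative along $\Phi_s$ of the smooth function $T^{-1}\int_0^Ts\,\varphi\circ\Phi_s\,ds$. This includes the center, which is non-degenerate. Apply this to the oscillating parts of $J_\tau$ and $z_\tau$. On any interval where $\Delta\ge\kappa$, the integrated forms of Eqs.~\eqref{inner} and \eqref{Theta} then hold with error at most $C_\kappa\delta$.

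Split an arbitrary interval at the first and last times at which $\Delta\le\kappa$. This gives
\[
|\Delta(\tau_2)-\Delta(\tau_1)|\le2\kappa+C|\tau_2-\tau_1|+2C_\kappa\delta,
\]
with $C$ independent of $\kappa$. Also, $z$ is uniformly Lipschitz in $\tau$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a Lipschitz pair $(z,\Delta)$, which solves the inner system wherever $\Delta>0$.

The set $\{\Delta<\kappa\}\setminus\mathcal L_\kappa$ is a compact subset of $\mathcal T$, so our solutions avoid it for small $\eps$. As they are not exceptional, the limit satisfies
\begin{equation}
\mathrm{meas}\{\tau:\Delta(\tau)<\kappa\}\le\kappa^{9/10}\qquad(\kappa=2^{-j}\le\kappa_0).\label{thin}
\end{equation}
Thus $\Delta>0$ almost everywhere. It follows that $\Delta$ is $C^1$ and that Eq.~\eqref{Theta} holds at all times.

Suppose $\Delta$ and $\Theta$ both vanished at some $\tau_0$. H\"older continuity would give $\Delta\le C|\tau-\tau_0|^{5/4}$. The measure in Eq.~\eqref{thin} would then be at least $\kappa^{4/5}/C$, which is impossible for small $\kappa$. So $\Theta\neq0$ at every zero of $\Delta$. At an interior zero, $\Delta\ge0$ would force $\Theta=\Delta_\tau=0$, so there is no interior zero. \hfill$\square$

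\medskip
We now prove (b). By Eq.~\eqref{nf}, $(I+|z|^2/2)_\tau\le-\lambda_1I+O(\eps)$. Hence $\tau_m$ can be chosen so that $\tout<\tau_m$ on the support of the density. Suppose that, for a sequence $\eps\to0$, non-exceptional solutions with $\sigma_\eps>\sigma$ violate (b). We have $\Delta=0$ at $\tin$ and at $\tout$. By the Lemma and Eq.~\eqref{entry}, a subsequence converges to the complete arc from $\lim z_*$, with $\Theta\ne0$ at both ends. The continuous dependence of A.1 gives a contradiction. So, for small $\eps$, only exceptional solutions violate (b). Since $\kappa_0$ is arbitrary, Eq.~\eqref{exc} proves (b).

\subsection*{A.4 The probability for a uniformly distributed angle}

Let the initial density be $\rho(I,z)/2\pi$, independent of $\theta$. Solutions from its support satisfy $|z|\le R_0$ for some $R_0$. Take $\mathcal B$ so large that it also contains the backward images, over slow times up to $\tau_m$, of the set $\{I\le2\Ic,\ |z|\le R_0\}$. Put $\ell=\tout-\tin$. By Fubini's theorem and Eq.~\eqref{liou},
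\begin{equation}
\mathbb E(\ell-\sigma)_+=\frac{3\Ic\delta}{2\pi}\,(1+o(1))\int_0^{\tau_m}\!\!\int_{\mathcal Q\cap\{|z|\le R_0\}}
e^{\Lambda\tau}\rho_{\mathrm{in}}\,\mathbf 1\{\tin+\sigma<\tau<\tout\}\,d\psi\,dp\,dz\,d\tau .\label{count}
\end{equation}
Here $\rho_{\mathrm{in}}$ is the value of $\rho$ at the initial state of the solution that passes through $(\psi,p,z)$ at time $\tau$. The integrand is bounded, and at each point of $\mathcal T$ it vanishes for small $\eps$.

Fix a point of $\mathcal C$ and a time $\tau$. Along values of $\eps$ for which the solution through this point is not exceptional, the Lemma shows that its past converges to the backward solution of the inner system. There are two possibilities.
\begin{itemize}
\item $\tin\to0$. Then the initial state lies outside the support of $\rho$ for small $\eps$.
\item The backward solution leaves the separatrix at a time $\tau_*>0$, at a point $z_*$ with $\Theta>0$. By Eq.~\eqref{entry}, and apart from the null set $\tau-\tau_*=\sigma$, the integrand tends to
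\[
e^{\Lambda\tau}\rho\big(\Ic e^{\lambda_1\tau_*},e^{A\tau_*}z_*\big)\,\mathbf 1\{\tau-\tau_*>\sigma\}.
\]
\end{itemize}
By Eq.~\eqref{exc}, exceptional points fill a volume at most $C\kappa_0^{1/10}$ in the integral~\eqref{count}. We may therefore pass to the limit by dominated convergence, and then let $\kappa_0\to0$.

The limiting integrand depends on $(\psi,p)$ only through $J$, so $d\psi\,dp$ may be replaced by $dJ$. Label the points by $z_*$, $\tau_*$ and the age $a=\tau-\tau_*\in(0,\Sigma(z_*))$. The inner flow has divergence $-\Lambda$, and its flux through the surface $\Delta=\kappa$ is $(\Theta-\lambda_1\kappa)\,dz$. Letting $\kappa\to0$ gives
\[
dJ\,dz\,d\tau=\Theta(z_*)\,e^{-\Lambda a}\,dz_*\,d\tau_*\,da .
\]
From Eq.~\eqref{arrive}, $dI(0)\,dz(0)=\lambda_1\Ic\,e^{\Lambda\tau_*}\,d\tau_*\,dz_*$. Consequently,
\begin{equation}
\lim_{\eps\to0}\frac{\mathbb E(\ell-\sigma)_+}{\delta}=\frac3{2\pi\lambda_1}\,\mathbb E\big[\Theta_+(z_*)\,(\Sigma(z_*)-\sigma)_+\big].
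\end{equation}
These functions are convex in $\sigma$. Their derivatives therefore converge wherever the limit is differentiable, which excludes at most countably many $\sigma$. At the remaining values the derivative of the limit is continuous, so $\ell$ may be replaced by $\sigma_\eps=\ell+O(\eps^{1/4})$. Since $3\delta/\lambda_1=\sqrt{3\eps/\lambda_1}$, this is Eq.~\eqref{prob}.

\subsection*{A.5 General densities}

Let $\rho(I,\theta,z)$ be any density allowed in Result~\ref{r:cap}. By A.4, every continuous, $\theta$-independent $q\ge0$ supported in a fixed compact subset of $\{I>\Ic\}$ satisfies
\begin{equation}
\limsup_{\eps\to0}\ \delta^{-1}\int_{\{\sigma_\eps>\sigma\}}q\le C\int q .\label{dom}
\end{equation}
The residence time does not change if the initial state is moved along the exact flow for a bounded time $t$. As $\eps\to0$, this map tends uniformly to $(I,\theta,z)\mapsto(I,\theta+\omega t,e^{it}z)$, and its Jacobian tends to one. By Eq.~\eqref{dom}, replacing $\rho$ by its average $\rho_n$ along this limiting flow over $0\le t\le n$ changes $\mathbb P(\sigma_\eps>\sigma)$ by $o(\delta)$, for each fixed $n$.

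Let $\bar\rho(I,z)$ be the mean of $\rho$ over $\theta$ and over the common phase of $z$. Whenever $\omega(I)$ is irrational, $\rho_n\to\bar\rho$ uniformly in $\theta$. So $q_n=\max_\theta|\rho_n-\bar\rho|$ satisfies $\int q_n\to0$, and Eq.~\eqref{dom} shows that $\rho$ and $\bar\rho$ give the same limit on the left of Eq.~\eqref{prob}. They also give the same right-hand side, because $\Theta$ and $\Sigma$ do not depend on the common phase of $z$. This completes the proof of (a).

\end{document}
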